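\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\LIM}{LIM}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{pro}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmr}[lma]{Remark}
\newtheorem{dsc}[lma]{}

\begin{document}

\title[Invariant means and configurations]{Invariant means and configurations
in sets of positive upper density in $\BR^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ziegler: if $E\subset\BR^m$, $m\ge2$,
has positive upper density and $V\subset\BR^m$ is finite, then every
sufficiently large dilate of $V$ has congruent copies arbitrarily close to
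$E$. The original proof combines the multidimensional Szemer\'edi theorem with
the structure theory of characteristic factors and with equidistribution on
nilmanifolds. We keep the first ingredient and replace the other two by two
short inductions in Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{upper density} of a measurable set $E\subset\BR^m$ is
\[
\bar D(E):=\limsup_{l(S)\to\infty}\frac{|S\cap E|}{|S|},
\]
where $S$ is a cube of side $l(S)$ and $|\cdot|$ is Lebesgue measure. Write
$E_\delta:=\{x:\dist(x,E)<\delta\}$. The question of which patterns are forced,
at all large scales, by the condition $\bar D(E)>0$ was first answered for
pairs of points, by Furstenberg, Katznelson and Weiss.

\begin{thm}[\cite{FuKaW}]
In a planar set of positive upper density, every sufficiently large number
occurs as the distance between two points.
\end{thm}

Other proofs are due to Bourgain \cite{Bo} and to Falconer and Marstrand
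\cite{FaMa}. Bourgain also showed that the analogous statement fails for three
equally spaced points on a line, and Graham \cite{Gra} extended his example to
all configurations that do not lie on a sphere. (For spherical configurations
in high dimension, see the recent preprint of Magyar and Sun \cite{MaSu}.) The
obstruction disappears when $E$ is replaced by $E_\delta$. This was shown in
\cite{FuKaW} for triples in the plane, and by Ziegler in general.

\begin{thm}[\cite{Z1}]\label{thm:main}
Let $m\ge2$, let $E\subset\BR^m$ be measurable with $\bar D(E)>0$, and let
$u_1,\dots,u_k\in\BR^m$. There is an $l_0$ such that, for all $l>l_0$ and all
$\delta>0$, the set $E_\delta$ contains a congruent copy of
$\{0,lu_1,\dots,lu_k\}$.
\end{thm}

Note that $l_0$ does not depend on $\delta$. The hypothesis $m\ge2$, implicit
in \cite{Z1}, is needed, as $E=\BZ+[0,\frac1{10}]$ shows.

Our purpose is to give a simpler proof of Theorem \ref{thm:main}. We keep the
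plan of \cite{Z1}. Let $F(M)$ be the frequency with which translates of
$\{0,Mu_1,\dots,Mu_k\}$ occur near $E$, where $M$ is a matrix. The
multidimensional Szemer\'edi theorem bounds the averages of $F$ from below on
lines through the origin. For large $t$, on the other hand, $t\cdot SO(m)$
nearly contains long segments of its tangent lines. The difficulty is to
show that, in a generic direction, the average of $F$ along a long segment
hardly depends on where the segment lies.

In \cite{Z1} this is done by passing to pro-nilfactors \cite{HKr,Z2,FrKr},
proving that the action of $\BR^m$ respects their structure, and analyzing
orbit closures in nilmanifolds. Here it is Proposition \ref{pro:generic}, which
we prove by writing the two averages to be compared in terms of two vectors in
a Hilbert space, and expanding the square of the distance between them. No
factors, ergodic decomposition or ergodic theorems are needed, and all $m\ge2$
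are treated together. Apart from textbook facts, the only result we quote is
the multidimensional Szemer\'edi theorem, which \cite{Z1} also uses; see
Remark \ref{rmr:sz}.

Several of the ideas come from earlier work. Proposition \ref{pro:unique} is a
weak form of Tao's convergence theorem \cite{Ta}, in Austin's version
\cite{Au1}. The auxiliary system in Lemma \ref{lma:kernel} is a finitely
additive substitute for the Furstenberg self-joining used in \cite{Au1}, and
the idea that testing against an average lowers the complexity is
borrowed from Walsh \cite{W}. Lemma \ref{lma:bochner} is a form of an
observation of Pugh and Shub \cite{PS}. For correspondence principles based on
means see \cite{BeFM}, and for the interchange of iterated averages see
\cite{Gri}. Besides \cite{Z1}, the closest precedent for Proposition
\ref{pro:generic} is a theorem of Austin \cite[Theorem 1.3]{Au2}, proved with
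sated extensions, that limit joinings of polynomial flows are generically
independent of the parameters. None of these results is assumed below.

\section{From the Geometric Problem to a Dynamical One.}

A \emph{mean} on a measurable space $(X,\caB)$ is a linear functional $\mu$ on
the bounded real measurable functions such that $\inf f\le\mu(f)\le\sup f$. We
write $\mu_xf(x)$ for $\mu(f)$ when the variable has to be shown. We fix a
Banach limit $\LIM$, that is, a shift invariant mean on $\BN$. Its value on a
bounded sequence lies between the lower and upper limits.

\begin{dfn}
A \emph{system} $(X,\caB,\mu,T)$ consists of an action $(T_v)_{v\in\BR^m}$ of
$\BR^m$ on $(X,\caB)$ by measurable maps, and a mean $\mu$ with
$\mu(T_vf)=\mu(f)$ for all $v$ and $f$, where $T_vf:=f\circ T_v$. Put
$\ip{f}{f'}:=\mu(ff')$ and $\|f\|:=\ip ff^{1/2}$. Dividing by the functions of
norm zero and completing gives a real Hilbert space $L^2(\mu)$. A measurable
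function $f:X\to[0,1]$ is \emph{admissible} if $\|T_vf-f\|\to0$ as $v\to0$.
\end{dfn}

We shall use several times the inequality
\begin{equation}\label{eq:prod}
\Big|\prod_js_j-\prod_js_j'\Big|\le\sum_j|s_j-s_j'|
\qquad(s_j,s_j'\in[0,1]).
\end{equation}

Given $E$, choose cubes $S_n$ with $l(S_n)\to\infty$ and
$|S_n\cap E|/|S_n|\to\bar D(E)$. Let $\BR^m$, with its Lebesgue measurable
sets, act on itself by translation, and set
\[
\mu(f):=\LIM_n\frac1{|S_n|}\int_{S_n}f(x)\,dx .
\]
This is a system, and $\mu(1_E)=\bar D(E)$. As in \cite{FuKaW}, we work with
the distance to $E$. The function
\[
\varphi_\delta(x):=\max\{0,\,1-\dist(x,E)/\delta\}
\]
is Lipschitz, hence admissible. It equals $1$ on $E$, is positive exactly on
$E_\delta$, and is nondecreasing in $\delta$. The next proposition shows that a
single one of these functions controls all the sets $E_\delta$.

\begin{pro}\label{pro:corr}
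For every $\eta>0$ and $k\ge1$ there is an $\varepsilon>0$ with the following
property. If $v_0,\dots,v_k\in\BR^m$ and
$\mu\big(\prod_{j=0}^kT_{v_j}\varphi_\varepsilon\big)>\eta$, then for every
$\delta>0$ some translate of $\{v_0,\dots,v_k\}$ lies in $E_\delta$.
\end{pro}

\begin{proof}
Choose $\varepsilon$ with
$\mu(\varphi_\varepsilon)<\inf_{\delta>0}\mu(\varphi_\delta)+\eta/(k+1)$. We
may assume $\delta\le\varepsilon$. By \eqref{eq:prod},
\[
\mu\Big(\prod_{j=0}^kT_{v_j}\varphi_\delta\Big)\ge
\mu\Big(\prod_{j=0}^kT_{v_j}\varphi_\varepsilon\Big)
-(k+1)\,\mu(\varphi_\varepsilon-\varphi_\delta)>0 .
\]
So there is an $x$ with $\varphi_\delta(x+v_j)>0$ for all $j$.
\end{proof}

It remains to prove the following statement about systems.

\begin{thm}[Dynamical Version]\label{thm:dyn}
For every $\alpha>0$ and $k\ge1$ there is an $\eta>0$ with the following
property. Let $(X,\caB,\mu,T)$ be a system, with $m\ge2$. Let $A\in\caB$
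satisfy $\mu(1_A)\ge\alpha$, and let $f\ge1_A$ be admissible. Let $u_0=0$ and
$u_1,\dots,u_k\in\BR^m$. Then for every sufficiently large $t$ there is a
$P\in SO(m)$ with
\[
\mu\Big(\prod_{j=0}^kT_{tPu_j}f\Big)>\eta .
\]
\end{thm}

To deduce Theorem \ref{thm:main}, take the $\eta$ that corresponds to
$\alpha=\bar D(E)$, then the $\varepsilon$ of Proposition \ref{pro:corr}, and
apply Theorem \ref{thm:dyn} with $A=E$ and $f=\varphi_\varepsilon$. For every
large $t$, the proposition applies to $v_j=tPu_j$ and gives the required copy
in $E_\delta$ for all $\delta>0$.

Theorem \ref{thm:dyn} also contains the dynamical statement of \cite{Z1},
since $1_A$ is admissible for a measure preserving action that is continuous
in $L^2$.

\section{Preliminaries.}

Throughout, $G$ is a finite dimensional real vector space, and means on $G$
are defined on \emph{all} bounded real functions. A mean on $G$ is
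\emph{$c$-invariant} if it is unchanged by translation by $c\in G$, and
\emph{invariant} if this holds for every $c$. Invariant means exist on every
abelian group (see \cite{Gre}).

\begin{dsc}{\bf Means of vectors.}
Let $a$ be a bounded map from $G$ to a real Hilbert space $H$, and let $\sigma$
be a mean on $G$. By the Riesz representation theorem there is a unique
$a_\sigma\in H$ with
\[
\ip{a_\sigma}{y}=\sigma_g\ip{a(g)}{y}\qquad(y\in H).
\]
Expanding $\sigma_g\|a(g)-a_\sigma\|^2\ge0$ gives
$\|a_\sigma\|^2\le\sigma_g\|a(g)\|^2$. If $\sigma$ is $c$-invariant, then
averaging $a$ over translates by multiples of $c$ does not change $a_\sigma$.
This gives the van der Corput inequality
\begin{equation}\label{eq:vdc}
\|a_\sigma\|^2\le\sigma_g\Big\|\frac1N\sum_{n=1}^Na(g+nc)\Big\|^2
\qquad(N\ge1).
\end{equation}
\end{dsc}

\begin{dsc}{\bf Positive definite functions.}
Bochner's theorem (see \cite{Ru}) states that a continuous positive definite
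function on $G$ has the form $\gamma(h)=\int e^{2\pi i\xi(h)}\,d\nu(\xi)$, with
$\nu$ a finite positive Borel measure on the dual space of $G$. Call a Borel
probability measure on $G$ \emph{nonflat} if it vanishes on every affine
hyperplane.
\end{dsc}

\begin{lma}\label{lma:bochner}
Let $\gamma:G\to\BR$ be continuous and positive definite, $\tau$ an invariant
mean, and $\rho$ a nonflat measure. Then for $\rho$-a.e.\ $c$,
\[
\lim_{N\to\infty}\frac1{N^2}\sum_{n,n'=1}^N\gamma((n-n')c)=\tau(\gamma).
\]
\end{lma}

\begin{proof}
For each $\xi\ne0$, the set $\{c:\xi(c)\in\BZ\}$ is a countable union of
hyperplanes, so it is $\rho$-null. By Fubini's theorem,
$\nu\{\xi\ne0:\xi(c)\in\BZ\}=0$ for $\rho$-a.e.\ $c$. For such $c$, dominated
convergence gives
\[
\sup_{h\in G}\Big|\frac1N\sum_{n=1}^N\gamma(h+nc)-\nu\{0\}\Big|
\le\int_{\xi\ne0}\Big|\frac1N\sum_{n=1}^Ne^{2\pi in\xi(c)}\Big|\,d\nu(\xi)
\longrightarrow0 .
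\]
Averaging in $h$ with $\tau$ shows that $\nu\{0\}=\tau(\gamma)$. Averaging over
$h=-c,\dots,-Nc$ then proves the lemma.
\end{proof}

\begin{dsc}{\bf Multidimensional Szemer\'edi.}
We use the theorem of Furstenberg and Katznelson in its finite form. Here
$e_1,\dots,e_k$ is the standard basis of $\BZ^k$.
\end{dsc}

\begin{thm}[\cite{FuKa}]\label{thm:FuK}
For every $\beta>0$ and $k\ge1$ there is an $N$ such that every subset of
$\{1,\dots,N\}^k$ with at least $\beta N^k$ elements contains a set
$\{w,w+ne_1,\dots,w+ne_k\}$ with $1\le n\le N$.
\end{thm}

\section{The Main Theorem}

\begin{dfn}
A \emph{correlation of order $k\ge0$} on $G$ is a function
\[
F(g)=\mu\Big(\prod_{j=0}^kT_{L_jg}f_j\Big),
\]
where $f_0,\dots,f_k$ are admissible functions on some system and
$L_0,\dots,L_k:G\to\BR^m$ are arbitrary linear maps.
\end{dfn}

Correlations take values in $[0,1]$, and are uniformly continuous by
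\eqref{eq:prod}. Those of order $0$ are constant. Suppose that $F$ has order
$k\ge1$. Replacing each $L_j$ by $L_j-L_0$ does not change $F$, so we may assume
$L_0=0$. We then associate with $F$ the functions
\[
a(g):=\prod_{j=1}^kT_{L_jg}f_j\in L^2(\mu),\qquad
K(g,h):=\ip{a(g)}{a(g+h)} .
\]
The map $a$ is bounded and, again by \eqref{eq:prod}, uniformly continuous.
Since $F(g)=\ip{a(g)}{f_0}$, every mean $\sigma$ on $G$ satisfies
\begin{equation}\label{eq:F}
\sigma(F)=\ip{a_\sigma}{f_0}.
\end{equation}

\begin{lma}\label{lma:kernel}
In this notation:
\begin{enumerate}
\item[(i)] $K$ is a correlation, of order $2k-1$, on $G\times G$.
\item[(ii)] For every $h\in G$, the function $g\mapsto K(g,h)$ is a correlation
of order $k-1$.
\item[(iii)] For every invariant mean $\tau$, the function
$g\mapsto\ip{a(g)}{a_\tau}$ is a correlation of order $k-1$.
\end{enumerate}
\end{lma}

\begin{proof}
For (i), use the $2k$ linear maps $(g,h)\mapsto L_jg$ and
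$(g,h)\mapsto L_j(g+h)$.

For the rest, we show that $g\mapsto\tau_hK(g,h)$ is a correlation of order
$k-1$ for \emph{any} mean $\tau$ on $G$. Evaluation at a point then gives (ii).
An invariant $\tau$ gives (iii), because in that case
$\tau_hK(g,h)=\ip{a(g)}{a_\tau}$.

Call a subset of $X\times G$ measurable if its section over each $h\in G$
belongs to $\caB$. Then $X\times G$ is a system, with
\[
\tilde T_v(x,h):=(T_vx,h),\qquad\tilde\mu(\Phi):=\tau_h\,\mu_x\Phi(x,h).
\]
Put $\tilde f_j(x,h):=f_j(x)f_j(T_{L_jh}x)$. By \eqref{eq:prod},
$\|\tilde T_v\tilde f_j-\tilde f_j\|\le2\|T_vf_j-f_j\|$, so $\tilde f_j$ is
admissible. Finally,
\[
\tau_hK(g,h)=\tau_h\,\mu_x\prod_{j=1}^kf_j(T_{L_jg}x)\,f_j(T_{L_jh}T_{L_jg}x)
=\tilde\mu\Big(\prod_{j=1}^k\tilde T_{L_jg}\tilde f_j\Big),
\]
and the last product has $k$ factors.
\end{proof}

\begin{pro}\label{pro:unique}
If $F$ is a correlation on $G$, then $\sigma(F)=\tau(F)$ for any two invariant
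means $\sigma,\tau$ on $G$.
\end{pro}

\begin{proof}
We use induction on the order $k$, the case $k=0$ being trivial. Let $k\ge1$.
By Lemma \ref{lma:kernel}(iii) and the induction hypothesis, $\sigma$ and
$\tau$ agree on $g\mapsto\ip{a(g)}{a_\tau}$. That is,
$\ip{a_\sigma}{a_\tau}=\|a_\tau\|^2$. By symmetry,
$\ip{a_\sigma}{a_\tau}=\|a_\sigma\|^2$ as well. Hence
$\|a_\sigma-a_\tau\|^2=0$, and \eqref{eq:F} finishes the proof.
\end{proof}

We now show that invariance under a single generic translation is enough.

\begin{pro}\label{pro:generic}
Let $F$ be a correlation on $G$, $\tau$ an invariant mean, and $\rho$ a nonflat
measure. Then for $\rho$-a.e.\ $c\in G$, every $c$-invariant mean $\sigma$
satisfies $\sigma(F)=\tau(F)$.
\end{pro}

\begin{proof}
Again we use induction on the order $k$, and $k=0$ is trivial. Let $k\ge1$ and
put $\gamma(h):=\tau_gK(g,h)$. This function is continuous, and it is positive
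definite because
\[
\gamma(h-h')=\tau_g\ip{a(g+h')}{a(g+h)} .
\]
Both $\tau_h\tau_g$ and $\tau_g\tau_h$ are invariant means on $G\times G$. They
agree on $K$ by Lemma \ref{lma:kernel}(i) and Proposition \ref{pro:unique},
which has already been proved for all spaces and all orders. Therefore
\begin{equation}\label{eq:swap}
\tau(\gamma)=\tau_h\tau_gK(g,h)=\tau_g\tau_hK(g,h)=\|a_\tau\|^2 .
\end{equation}

Let $D$ be a countable dense subset of $G$. By Lemma \ref{lma:kernel}, the
induction hypothesis applies to $g\mapsto\ip{a(g)}{a_\tau}$ and to
$g\mapsto K(g,h)$ for each $h\in D$. Take $c$ outside the countably many null
sets that result, and outside the null set of Lemma \ref{lma:bochner} for
$\gamma$. Let $\sigma$ be any $c$-invariant mean. Then
\begin{equation}\label{eq:ind}
\ip{a_\sigma}{a_\tau}=\|a_\tau\|^2,\qquad\sigma_gK(g,h)=\gamma(h)
\end{equation}
for $h\in D$. Since $K(g,h)$ is continuous in $h$ uniformly in $g$, the second
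identity holds for all $h\in G$. In particular, by $c$-invariance,
\[
\sigma_g\ip{a(g+n'c)}{a(g+nc)}=\sigma_gK(g,(n-n')c)=\gamma((n-n')c).
\]
Now \eqref{eq:vdc}, Lemma \ref{lma:bochner} and \eqref{eq:swap} give
\[
\|a_\sigma\|^2\le\lim_{N\to\infty}\frac1{N^2}\sum_{n,n'=1}^N\gamma((n-n')c)
=\|a_\tau\|^2 .
\]
By the first identity in \eqref{eq:ind},
$\|a_\sigma-a_\tau\|^2=\|a_\sigma\|^2-\|a_\tau\|^2\le0$. So $a_\sigma=a_\tau$,
and \eqref{eq:F} finishes the proof.
\end{proof}

From now on $m\ge2$, and $G$ is the linear span of $SO(m)$ in the space of real
$m\times m$ matrices. If $B$ is antisymmetric, then $s\mapsto e^{sB}$ is a
curve in $SO(m)$, so its tangent vector $Be^B$ at $s=1$ belongs to $G$. We need
to know that such tangent vectors can be generic.

\begin{lma}\label{lma:anti}
Let $\rho$ be the image, under $B\mapsto Be^B$, of the standard Gaussian
measure on the space of antisymmetric matrices. Then $\rho$ is a nonflat
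measure on $G$.
\end{lma}

\begin{proof}
Suppose that $\rho\{\xi=b\}>0$ for a linear functional $\xi$ on $G$ and some
$b\in\BR$. We must show that $\xi=0$. The real analytic function
$B\mapsto\xi(Be^B)-b$ vanishes on a set of positive Lebesgue measure, hence
everywhere. Taking $B=0$ gives $b=0$. Replacing $B$ by $sB$ gives
$\frac d{ds}\xi(e^{sB})=\xi(Be^{sB})=0$ for $s\ne0$, so $\xi(e^B)=\xi(I)$.
Every rotation has the form $e^B$, so $\xi$ is constant on $SO(m)$. The
constant equals $\xi(\bar P)$, where $\bar P=\int_{SO(m)}P\,dP$ is the Haar
average. The columns of $\bar P$ are fixed by all rotations, and $m\ge2$, so
$\bar P=0$. Thus $\xi$ vanishes on $SO(m)$, and hence on $G$.
\end{proof}

\begin{dsc}{\em Proof of Theorem \ref{thm:dyn}.}
Let $N$ be given by Theorem \ref{thm:FuK} for $\beta=\alpha/2$, and set
$\eta:=\alpha/(4N^{k+1})$. Let $\tau$ be an invariant mean on $G$, and consider
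the correlation
\[
F(M):=\mu\Big(\prod_{j=0}^kT_{Mu_j}f\Big),\qquad M\in G .
\]

We first show that $\tau(F)\ge2\eta$. Fix $M\in G$. For
$w\in Q:=\{1,\dots,N\}^k$ put $v_w:=M(w_1u_1+\dots+w_ku_k)$. For every
$x\in X$,
\[
\sum_{w\in Q}\sum_{n=1}^N\prod_{j=0}^kf(T_{v_w+nMu_j}x)\ \ge\
\frac1{N^k}\sum_{w\in Q}1_A(T_{v_w}x)-\frac\alpha2 .
\]
Indeed, the right side is less than $1$. When it is positive, Theorem
\ref{thm:FuK} applies to $\{w\in Q:T_{v_w}x\in A\}$, and one of the nonnegative
terms on the left equals $1$. Applying $\mu$, we obtain
\[
N^k\sum_{n=1}^NF(nM)\ge\frac\alpha2\qquad\text{for all }M\in G .
\]
For each $n\ge1$, the mean $\Phi\mapsto\tau_M\Phi(nM)$ is invariant, since
$nM+h=n(M+h/n)$. So $\tau_MF(nM)=\tau(F)$ by Proposition \ref{pro:unique}.
Applying $\tau$ to the last display gives $\tau(F)\ge2\eta$.

Now suppose that the conclusion fails. Then there are $t_i\to\infty$ such that
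$F(t_iP)\le\eta$ for all $i$ and all $P\in SO(m)$. By Proposition
\ref{pro:generic} and Lemma \ref{lma:anti}, there is an antisymmetric $B$ such
that, with $c:=Be^B$, every $c$-invariant mean takes the value $\tau(F)$ on
$F$. One such mean is
\[
\sigma(\Phi):=\LIM_n\,\LIM_i\,\Phi(t_ie^B+nc).
\]
For fixed $n$, Taylor's formula gives
\[
t_i\,e^{(1+n/t_i)B}=t_ie^B+nc+O(1/t_i)\qquad(i\to\infty),
\]
and the left side lies in $t_i\cdot SO(m)$. As $F$ is uniformly continuous,
$\limsup_iF(t_ie^B+nc)\le\eta$ for every $n$. Therefore
\[
2\eta\le\tau(F)=\sigma(F)\le\eta ,
\]
a contradiction. This proves Theorem \ref{thm:dyn}, and with it Theorem
\ref{thm:main}.\qed
\end{dsc}

\begin{rmr}\label{rmr:sz}
Any proof of Theorem \ref{thm:main} must quote or prove a result at least as
strong as Szemer\'edi's theorem. Indeed, let $S\subset\BZ$ have positive upper
density, and take $E=S^m+[0,\frac1{100}]^m$ and $\delta=\frac1{100}$. Theorem
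\ref{thm:main} gives points $x,x+v,\dots,x+kv\in E_\delta$ with $v$ as long as
we please. Choose a coordinate in which $v$ is large, and round that coordinate
of each point to the nearest integer. The resulting elements of $S$ are
distinct, and their second differences are integers of absolute value less
than $1$. So they form an arithmetic progression of length $k+1$.
\end{rmr}

\end{document}
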